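\documentclass{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\hh}{\mathfrak{h}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{Permutation groups with large Noether bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By G\"obel's theorem the polynomial invariants of a permutation group of degree $n\ge 3$ are generated in degree at most $\binom n2$.
We show that degrees much larger than $n$ are needed only in the presence of a large alternating subquotient:
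if $A_{d+1}$ is not involved in the group, then degree $d\,n^{1+o(1)}$ suffices over every commutative ring.
This is optimal up to the factor $n^{o(1)}$.
\end{abstract}

\section{Introduction}

\subsection{Outline of the main results}

For a finite group $G$ and a $G$-module $V$ over a field $\F$, the \emph{Noether number} $\beta(G,V)$ is the least integer $b$ such that the algebra $\F[V]^G$ of polynomial invariants is generated in degrees at most $b$. Two general estimates for it are classical. The first is Noether's bound $\beta(G,V)\le |G|$, valid when $|G|$ is invertible in $\F$ (see \cite{noether}, \cite{fleischmann}, \cite{fogarty}). The second concerns a group $G\le S_n$ permuting the variables of a polynomial ring, and states that
\begin{equation}\label{eq:goebel}
\beta(G,V)\le \max\left\{n,\binom n2\right\}.
\end{equation}
This was proved by Garsia and Stanton \cite{garsia-stanton} in characteristic $0$ and by G\"obel \cite{goebel} over an arbitrary commutative ring. Noether's bound is attained by the cyclic groups, and G\"obel's bound by the alternating groups.

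The groups coming close to Noether's bound are well understood. Cziszter and Domokos \cite{CzD} classified those having an indecomposable invariant of degree at least $|G|/2$, and Heged\H us, Mar\'oti and Pyber \cite{HMP} showed that an indecomposable invariant of degree proportional to $|G|$ forces a cyclic subgroup of bounded index. For G\"obel's bound no result of this kind seems to be known. Even Symonds' theorem \cite{symonds}, applied with the elementary symmetric polynomials, gives back exactly \eqref{eq:goebel}. Our main result shows that the quadratic growth in \eqref{eq:goebel} is caused by alternating groups alone, and that in their absence the true order of magnitude is almost linear:

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d\ge 4$, let $G$ be a permutation group of degree $n\ge 3$ with no subquotient isomorphic to $A_{d+1}$, and let $V$ be the permutation module over an arbitrary commutative ring. Then
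\begin{itemize}
\item[(i)] $\beta(G,V)\le C\,d\,n\exp\bigl(4\sqrt{\ln n\,\ln\ln n}\,\bigr)$;
\item[(ii)] $\beta(G,V)\le C\,d^3\,n\,(\ln n)^{12}$.
\end{itemize}
On the other hand, whenever $n$ is a power of $d$, there is such a group with $\beta(G,V)\ge\frac12(d-1)\,n\log_d n$ over $\mathbb{Q}$.
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold over every commutative ring.
\begin{itemize}
\item[(i)] If $G\le S_n$ is solvable, then $\beta(G,V)=O(n(\ln n)^{12})$.
\item[(ii)] If $G\le S_n$ is primitive and does not contain $A_n$, then $\beta(G,V)\le n^{3/2+o(1)}$.
\end{itemize}
\end{corollary}

These statements are new already over $\mathbb{C}$, to the best of our knowledge. Part (ii) applies for instance to the algebra of invariants of weighted graphs on $v$ vertices, studied by Thi\'ery \cite{thiery}, where it lowers the bound of order $v^4$ given by \eqref{eq:goebel} to $v^{3+o(1)}$.

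In the non-modular case there are also explicit bounds, which hold for any number of copies of $V$. The second one below covers the generalized Noether numbers $\beta_k$ of \cite{CzD} as well.

\begin{theorem}\label{thm:nonmod}
Let $V$ be the permutation module of a group $G$ of degree $n\ge 2$ over a field $\F$, and let $m,k\ge 1$.
\begin{itemize}
\item[(i)] If $G$ is transitive and $|G|\in\F^\times$, then $\beta(G,V^{\oplus m})\le\lceil n\ln|G|\rceil$.
\item[(ii)] Suppose that $G$ is contained in the imprimitive wreath product $W=S_{n_1}\wr\dots\wr S_{n_t}$, where $n=n_1\cdots n_t$ and $n_i\ge 2$, and that $|W|\in\F^\times$. Setting $B:=\frac n2\sum_{i=1}^t(n_i-1)$ we have
\[\beta_k(G,V^{\oplus m})\le B+(k-1)n+1.\]
Moreover, $\beta(G,V)\ge B$ holds for a subgroup $G$ of index two in $W$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{thm:main} does not rewrite monomials, as G\"obel's algorithm does. In Section~\ref{sec:red} we bound $\beta(G,V)$ by the sum over $k$ of the dimensions of the varieties cut out by the invariants of degree at most $k$. The task is then to show that on any cone of dimension $r$ there is a non-vanishing invariant whose degree is not much larger than $n/r$. Section~\ref{sec:imprim} reduces this to primitive groups, and Section~\ref{sec:small} settles it for groups of small order. Theorem~\ref{thm:nonmod} is proved in Section~\ref{sec:nonmod}. The pieces are assembled in Section~\ref{sec:proof}, where the classification of finite simple groups enters through the known bounds on the orders of primitive groups.

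Let us also say what is not achieved here. Our results concern permutation modules and some modules derived from them (see Remark~\ref{rem:ext}), not the supremum of $\beta(G,V)$ over all $V$. We made no attempt to optimize the powers of $\ln n$, and we do not know whether the exponent $3/2$ in Corollary~\ref{cor:main} can be lowered.

\subsection{Permutation modules and block systems}\label{sec:prel}

Let $G\le\Sym(\Omega)$ with $|\Omega|=n$. Over any commutative ring the orbit sums of monomials form a basis of the invariants, so the invariant ring is obtained from $R:=\mathbb{Z}[x_u: u\in\Omega]^G$ by base change. A homogeneous component of $R_+/R_+^2$ is a finitely generated abelian group, hence it is zero as soon as it becomes zero over $\overline{\F}_p$ for each prime $p$. It is therefore enough to prove our upper bounds over algebraically closed fields. From now on $\F$ is algebraically closed, of arbitrary characteristic unless stated otherwise, and $V=\F^\Omega$ is the permutation module, with coordinate functions $x_u$. We write $e_j$ for the $j$th elementary symmetric polynomial. Following \cite{CzD}, $\beta_k(G,U)$ denotes the top degree of $R_+/R_+^{k+1}$, where $R=\F[U]^G$; thus $\beta_1=\beta$.

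Suppose that $G$ is transitive. By a \emph{chain} we mean a sequence $\PP_0,\dots,\PP_t$ of $G$-invariant partitions of $\Omega$, each strictly finer than the next, such that $\PP_0$ consists of the singletons and $\PP_t=\{\Omega\}$. Let $a_i$ be the size of the blocks in $\PP_i$. A block $\Delta\in\PP_i$, $i\ge1$, is the union of $n_i:=a_i/a_{i-1}$ blocks of $\PP_{i-1}$, called its \emph{children}. The setwise stabilizer $G_\Delta$ induces a transitive group $K_i$ on the children, and we call $K_1,\dots,K_t$ the \emph{components} of the chain. They are subquotients of $G$, and they are primitive if the chain is maximal. Note that $t\le\log_2n$.

\subsection{Reduction lemmata}\label{sec:red}

\begin{definition}
For a $G$-module $U$ and $k\ge0$, the \emph{truncated nullcone} $\N_k(G,U)$ is the common zero locus in $U$ of the homogeneous invariants of degree $1,\dots,k$. For a permutation group $G$ of degree $n$ we abbreviate $\N_k(G):=\N_k(G,V)$ and set
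\[\lambda(G):=\frac1n\max_{k\ge0}\,(k+1)\dim\N_k(G).\]
\end{definition}

The polynomials $e_1,\dots,e_n$ show that $\N_n(G)=\{0\}$, whence $1\le\lambda(G)\le n$. To prove $\lambda(G)\le\mu$ it suffices to find, for every irreducible closed cone $Z\subseteq V$ of dimension $r\ge1$, an invariant without constant term and of degree at most $\mu n/r$ that does not vanish on $Z$.

Since invariants restrict to invariants, we have
\begin{equation}\label{eq:mono}
\N_k(H,U')\subseteq\N_k(G,U)\quad\text{ for $H\le G$ and an $H$-submodule $U'\subseteq U$.}
\end{equation}
If $G_1,\dots,G_s$ are the groups induced by $G$ on its orbits, then $\N_k(G)\subseteq\prod_i\N_k(G_i)$, and so
\begin{equation}\label{eq:orbits}
\lambda(G)\le\max_i\lambda(G_i).
\end{equation}

\begin{lemma}\label{lemma:fibre}
Let $\F\subseteq E'\subseteq E$ be fields and $w\in E^\Omega$. If $E'$ contains $f(w)$ for all $f\in\F[V]^G$ of degree at most $k$, then $E'(w)$ has transcendence degree at most $\dim\N_k(G)$ over $E'$.
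\end{lemma}

\begin{proof}
Filter $E'[w]$ by the degree in the coordinates of $w$. A homogeneous invariant $f$ of degree between $1$ and $k$ is the leading form of the relation $f-f(w)$. Hence the associated graded algebra is a quotient of $E'\otimes_\F\F[V]$ by an ideal containing all these $f$, and its dimension is at most $\dim\N_k(G)$. Passing to the associated graded algebra does not change the dimension.
\end{proof}

We shall use Symonds' theorem \cite{symonds} in the following form: for any finite group $G$ and any $G$-module $U$ over a field, the local cohomology module $H^i_{R_+}(R)$ of $R=\F[U]^G$ vanishes in all degrees greater than $-i$. Deriving degree bounds from equations for the nullcone is a standard idea (see \cite{derksen}), and so is the use of Koszul complexes for this purpose (compare \cite{chardin-symonds}). The point of the next statement is that every truncation of the nullcone is taken into account.

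\begin{proposition}\label{prop:koszul}
For any $G$-module $U$ we have $\beta(G,U)\le\sum_{k\ge0}\dim\N_k(G,U)$. In particular, for a permutation group of degree $n$,
\[\beta(G,V)\le\lambda(G)\,n\,(1+\ln n).\]
\end{proposition}

\begin{proof}
Set $R:=\F[U]^G$ and $s:=\dim U\ge1$. For $1\le j\le s$ let $\delta_j\ge1$ be the least $k$ with $\dim\N_k(G,U)<j$. The sum in the statement equals $\delta_1+\dots+\delta_s$. Let $f_1,\dots,f_N$ be a homogeneous basis of $R_1\oplus\dots\oplus R_{\delta_1}$, listed by non-decreasing degree. Denote by $C^{(j)}$ the Koszul complex of $f_1,\dots,f_j$ over $R$, placed in cohomological degrees $\le0$, and by $\mathbb{H}^i(C^{(j)})$ its local hypercohomology with support in $R_+$. The latter is zero for $i>\dim R/(f_1,\dots,f_j)$. We claim that for $0\le i\le s$ it vanishes in all degrees greater than
\[c_i:=-i+\sum_{l=i+1}^s(\delta_l-1).\]
For $j=0$ this follows from Symonds' theorem. For $j\ge1$ set $e:=\deg f_j$ and consider the exact sequence
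\[\mathbb{H}^i(C^{(j-1)})\to\mathbb{H}^i(C^{(j)})\to\mathbb{H}^{i+1}(C^{(j-1)})(-e).\]
If the last term is non-zero, then $i+1\le\dim R/(f_1,\dots,f_{j-1})\le\dim\N_{e-1}(G,U)$, so $e\le\delta_{i+1}$. As $c_{i+1}+\delta_{i+1}=c_i$, the claim follows by induction on $j$.

The cohomology of $C^{(N)}$ has finite length, so $\mathbb{H}^0(C^{(N)})=R/(f_1,\dots,f_N)$. Thus the ideal $R_+$, and with it the algebra $R$, is generated in degrees at most $\max\{\delta_1,c_0\}\le\delta_1+\dots+\delta_s$. For the permutation module the sum is at most $\sum_{k=0}^{n-1}\lambda(G)n/(k+1)$.
\end{proof}

\section{Imprimitive groups}\label{sec:imprim}

The aim of this section is to bound $\lambda(G)$ in terms of the \emph{largest} of the numbers $\lambda(K_i)$. A step by step induction along the chain would produce their product, which is of no use for groups like the Sylow subgroups of $S_n$. We shall instead choose one suitable partition $\PP_i$ and pass from there to the whole group in a single step.

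\subsection{Multisymmetric polynomials}

Recall the theorem of Rado and Horn \cite{horn}: a finite family of vectors can be partitioned into $c$ linearly independent families if each subspace $F$ contains at most $c\dim F$ members of the family. The following lemma is in the spirit of Kruskal's criterion for the independence of tensor powers.

\begin{lemma}\label{lemma:multisym}
Let $E$ be a field, and suppose that $y_1,\dots,y_b\in E^N$ span a subspace of dimension $s\ge1$. Then there are a polynomial $f$ on $E^N$ with $f(0)=0$ and an integer $j\ge1$ such that
\[e_j(f(y_1),\dots,f(y_b))\ne0\qquad\text{and}\qquad j\deg f\le 4b/s.\]
\end{lemma}

\begin{proof}
We use induction on $b$. Zero vectors may be discarded. Suppose that a subspace $F$ of the span, of dimension $s'$, contains $b'>s'b/s$ of the vectors. Then $0<s'<s$ and $(b-b')/(s-s')<b/s$, so we are done by applying the induction hypothesis to the images of the other vectors in $E^N/F$. Suppose next that $\ch E=p$ and each vector occurs with a multiplicity divisible by $p$. The induction hypothesis gives $f$ and $j$ for the family with all multiplicities divided by $p$, and then $f$ and $pj$ work for the original family.

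In the remaining case the family can be partitioned into $c:=\lceil b/s\rceil$ independent families, and some member $y$ has a multiplicity which is non-zero in $E$. Extend one of the independent families to a basis of $E^N$, with coordinate functions $\xi_1,\xi_2,\dots$. There is a polynomial of degree at most $2$ which is non-zero at $y$, and vanishes at $0$ and at all basis vectors other than $y$. Indeed, take $\xi_i\xi_l$ if $y$ has two non-zero coordinates $\xi_i,\xi_l$. If $\xi_i$ is its only non-zero coordinate, take $\xi_i$ or $\xi_i(\xi_i-1)$ according as $\xi_i(y)=1$ or not. The product $f$ of these $c$ polynomials has degree at most $2c\le4b/s$, and $\sum_if(y_i)\ne0$.
\end{proof}

\subsection{Reduction to the components}

\begin{theorem}\label{thm:reduction}
Let $G$ be transitive of degree $n\ge2$, let $K_1,\dots,K_t$ be the components of a chain, and set $h:=\lceil\log_2n\rceil$. Then
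\[\lambda(G)\le32h^4\Lambda,\qquad\text{where }\Lambda:=\max\{h,\lambda(K_1),\dots,\lambda(K_t)\}.\]
\end{theorem}

\begin{proof}
Let $Z\subseteq V$ be an irreducible closed cone of dimension $r\ge1$, with function field $E$ and generic point $v\in E^\Omega$. We need an invariant without constant term, of degree at most $32h^4\Lambda n/r$, which is non-zero at $v$. If $r<2h$, then one of $e_1,\dots,e_n$ will do, so assume $r\ge2h$.

Order $\Omega$ so that all blocks of the chain are intervals. For a block $\Delta$ let $E_\Delta\subseteq E$ be the field generated over $\F$ by the $v_u$ with $u$ preceding $\Delta$, and let $r_\Delta$ be the transcendence degree of $v_\Delta:=(v_u)_{u\in\Delta}$ over $E_\Delta$. Then $r_\Omega=r$, and $r_\Delta$ is the sum of the $r_\Gamma$ over the children $\Gamma$ of $\Delta$. Call $\Delta$ \emph{heavy} if $r_\Delta\ge2h$, and in this case denote by $s_\Delta\ge1$ the number of its children with $r_\Gamma>0$. The set $\Omega$ is heavy and the singletons are not. So the non-heavy children of heavy blocks form a partition of $\Omega$, whence
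\begin{equation}\label{eq:heavy}
r\le2h\sum_{\Delta\text{ heavy}}s_\Delta.
\end{equation}
By a \emph{label} of $\Delta$ we mean a $G_\Delta$-invariant polynomial in the variables $x_u$, $u\in\Delta$, with coefficients in $\F$ and without constant term.

\medskip
\emph{Step 1. A heavy block $\Delta\in\PP_i$ has $h$ labels of degree at most $2\Lambda a_i/s_\Delta$ whose values at $v$ are algebraically independent over $E_\Delta$.}

If $s_\Delta\le2h$, we can choose them among the elementary symmetric polynomials of the block, because $v_\Delta$ is algebraic over the field generated by their values. Suppose that $s_\Delta>2h$. For a child $\Gamma$ with $r_\Gamma>0$, those $\F$-linear combinations $\varphi$ of $e_1,\dots,e_{a_{i-1}}$ for which $\varphi(v_\Gamma)$ is algebraic over $E_\Gamma$ form a proper subspace. As $\F$ is infinite, some $\varphi$ avoids all these subspaces. Then the vector $w:=(\varphi(v_\Gamma))_\Gamma$, indexed by all $n_i$ children, has transcendence degree at least $s_\Delta$ over $E_\Delta$. For $k:=\lfloor2\Lambda n_i/s_\Delta\rfloor$ we have $\dim\N_k(K_i)<s_\Delta/2$. By Lemma~\ref{lemma:fibre}, the values at $w$ of the homogeneous $K_i$-invariants of degree $1,\dots,k$ have transcendence degree greater than $s_\Delta/2>h$ over $E_\Delta$. These are values at $v$ of labels of $\Delta$ of degree at most $ka_{i-1}$, as required.

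\medskip
\emph{Step 2. Choice of a partition.}

By \eqref{eq:heavy} there is an $i\ge1$ such that the sum of the $s_\Delta$ over the heavy blocks in $\PP_i$ is at least $r/(2h^2)$. Arrange these numbers in decreasing order. Since $1+\frac12+\dots+\frac1n\le2h$, there is a $q$ such that the $q$th of them, say $s$, satisfies
\begin{equation}\label{eq:qs}
qs\ge r/(4h^3).
\end{equation}
Select $q$ heavy blocks $\Delta\in\PP_i$ with $s_\Delta\ge s$, and set $D:=2h\Lambda a_i/s$.

Fix a basis of the space of labels of degree at most $D$ of one block in $\PP_i$, and transport it to the other blocks by the action of $G$. For each $\Delta\in\PP_i$ we obtain a well defined tuple $F_\Delta$ of, say, $N$ polynomials, and $G$ permutes these tuples. Set $y_\Delta:=F_\Delta(v)\in E^N$.

\medskip
\emph{Step 3. The vectors $y_\Delta$ of the selected blocks are linearly independent over $E$.}

Let $\Delta$ be selected. The $2^h-1$ non-empty square-free products of the labels from Step 1 are labels of degree at most $D$, and their values at $v$ are linearly independent over $E_\Delta$. Thus the coordinates of $y_\Delta$ span a space of dimension at least $2^h-1\ge n-1$ over $E_\Delta$. The vectors of the earlier selected blocks lie in $E_\Delta^N$. If $y_\Delta$ were an $E$-linear combination of them, its coordinates would lie in the $E_\Delta$-span of the coefficients, which has dimension at most $q-1<n-1$. This proves the claim.

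\medskip
Now apply Lemma~\ref{lemma:multisym} to all the $n/a_i$ vectors $y_\Delta$. With the resulting $f$ and $j$, the polynomial $e_j\bigl(f(F_\Delta):\Delta\in\PP_i\bigr)$ belongs to $E\otimes_\F\F[V]^G$, has no constant term, and is non-zero at $v$. By \eqref{eq:qs} its degree is at most
\[\frac{4n}{a_iq}\,D=\frac{8h\Lambda n}{qs}\le\frac{32h^4\Lambda n}{r}.\]
Expanding it in a homogeneous basis of $\F[V]^G$ we find the desired invariant.
\end{proof}

\section{Groups of small order}\label{sec:small}

This section is devoted to the proof of the following estimate, which is valid in all characteristics.

\begin{theorem}\label{thm:small}
Let $G$ be transitive of degree $n\ge2$, and set $h:=\lceil\log_2n\rceil$, $\ell:=\lceil\log_2|G|\rceil$. Then $\lambda(G)\le600\,\ell^3h$.
\end{theorem}

Let $Z$ be an irreducible component of $\N_k(G)$ of dimension $r\ge1$, and suppose for contradiction that $(k+1)r>600\ell^3hn$. Set
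\[\varepsilon:=\frac r{2\ell},\qquad z:=\left\lfloor\frac r{72\ell^2h}\right\rfloor.\]
Since $k<n$, we have $z\ge1$. Hence $z\ge r/(144\ell^2h)$, and using $r\le n$ we get
\begin{equation}\label{eq:k}
k\ge\frac{2n}r+\frac{4\ell n}z.
\end{equation}
The plan is as follows. The vanishing of the invariants gives a linear relation between the evaluation maps at the points of an orbit. We remove points from this relation by multiplying with polynomials which vanish at many of them. When there is no such polynomial, we create one by specializing the orbit.

\subsection{A linear relation along an orbit}

Choose a subgroup $H\le G$ for which $\dim(Z\cap V^H)+\varepsilon\log_2|H|$ is maximal, and let $Y$ be an irreducible component of $Z\cap V^H$ of maximal dimension. Comparing $H$ with the trivial group and with $\langle H,g\rangle$ we obtain
\begin{equation}\label{eq:Y}
\dim Y\ge r/2,\qquad\dim(Y\cap V^g)\le\dim Y-\varepsilon\quad\text{ for all }g\in G\setminus H.
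\end{equation}
Let $P$ be a Sylow $p$-subgroup of $H$ if $\ch\F=p$, and let $P$ be trivial if $\ch\F=0$. Let $M$ be the normalizer of $P$ in $G$, and $S_0\ni1$ a system of representatives of the left cosets of $M\cap H$ in $M$. The group $M$ preserves $V^P$ and permutes the $P$-orbits on $\Omega$. For such an orbit $\tau$ set
\[y_\tau:=\prod_{u\in\tau}x_u.\]
This is a $P$-invariant of degree $|\tau|$, and we call $|\tau|$ the \emph{weight} of $\tau$. There are at most $h+1\le2h$ different weights. On $V^P$ we have $y_\tau=x_u^{|\tau|}$ for any $u\in\tau$, where $|\tau|$ is $1$ or a power of the characteristic. So $y_\tau$ takes the same value at two points of $V^P$ if and only if $x_u$ does.

\begin{definition}
A \emph{relation} is a triple $(X,S,\kappa)$, where $X\subseteq Y$ is an irreducible closed cone, $\emptyset\ne S\subseteq S_0$, and $\kappa\ge0$ is an integer, with the following property. If $v$ is the generic point of $X$, then there are non-zero elements $c_g\in\F(X)$ such that
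\[\sum_{g\in S}c_gf(gv)=0\]
for every polynomial $f$ in the $y_\tau$ whose degree in the variables $x_u$ is at most $\kappa$.
\end{definition}

Taking $f=1$ shows that $|S|\ge2$. The \emph{table} of a relation is the matrix $(y_\tau(gv))$ over $\F(X)$, with rows indexed by $g\in S$ and columns by the orbits $\tau$. We denote by $T_w$ the set of its non-constant columns of weight $w$.

\begin{lemma}\label{lemma:start}
There is a relation $(Y,S,\kappa)$ with $\kappa\ge4\ell n/z$.
\end{lemma}

\begin{proof}
Let $v$ be the generic point of $Y$, and $f$ a $P$-invariant polynomial of degree at most $k$ without constant term. The function $v'\mapsto\sum_{Pg}f(gv')$, where the sum runs over the right cosets of $P$ in $G$, is $G$-invariant, so it vanishes at $v$. The group $P$ acts on these cosets by right multiplication, $f(gv)$ is constant along its orbits, and the fixed cosets are those contained in $M$. The other orbits have size divisible by the characteristic. Therefore
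\[0=\sum_{g\in M/P}f(gv)=[M\cap H:P]\sum_{g\in S_0}f(gv),\]
and the index is non-zero in $\F$. By \eqref{eq:Y} at least $r/2$ of the $y_\tau$ are non-zero at $v$, so one of these, say $y_{\tau_0}$, has degree at most $2n/r$. Applying the above to the multiples of $y_{\tau_0}$ we get a relation with $c_g=y_{\tau_0}(gv)$, with $S=\{g\in S_0:c_g\ne0\}$ and $\kappa=k-|\tau_0|$. Now use \eqref{eq:k}.
\end{proof}

\begin{lemma}\label{lemma:table}
Let $(X,S,\kappa)$ be a relation.
\begin{itemize}
\item[(i)] If $X'\subseteq X$ is an irreducible closed cone, then $(X',S',\kappa)$ is a relation for some $S'\subseteq S$.
\item[(ii)] Let $\tau\in T_w$ with $w\le\kappa$, and let $S'$ be obtained from $S$ by deleting the rows whose entry in column $\tau$ has a given value $c$. Then $(X,S',\kappa-w)$ is a relation.
\item[(iii)] The restrictions of any two rows to $T_w$ are permutations of each other.
\item[(iv)] If $\dim X\ge\dim Y-\varepsilon/2$, then $|T_w|\ge z$ for some $w$.
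\end{itemize}
\end{lemma}

\begin{proof}
(i) The linear dependence of the maps $f\mapsto f(gv)$, $g\in S$, is expressed by the vanishing of minors which are regular functions on $X$. So it persists on $X'$, and we take for $S'$ the support of a dependence.

(ii) Replace $f$ by $(y_\tau-c)f$. The new coefficients $c_g(y_\tau(gv)-c)$ are non-zero exactly for $g\in S'$, and $S'\neq\emptyset$ since the column is not constant.

(iii) As $M$ permutes the orbits of weight $w$, the entries of weight $w$ form the same multiset in every row. This remains true after the constant columns are removed.

(iv) If two distinct rows $g,g'$ differ in $j$ columns, then $X\cap V^{g^{-1}g'}$ is cut out of the cone $X$ by $j$ linear forms. Since $g^{-1}g'\notin H$, we get $j\ge\varepsilon/2$ from \eqref{eq:Y}. Hence $|T_w|\ge\varepsilon/(4h)\ge z$ for some $w$.
\end{proof}

\subsection{Elimination and specialization}

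Call a relation \emph{reduced} if, for every $w$ and every column in $T_w$, each value occurs in fewer than $\frac{zw}{4n}|S|$ rows of this column. Starting from the relation of Lemma~\ref{lemma:start} we perform the following moves.

\medskip
\emph{Elimination.} If the current relation is not reduced, apply Lemma~\ref{lemma:table}~(ii) to a column and a value which witness this.

Such a move multiplies $|S|$ by a factor at most $\exp(-zw/4n)$ and leaves at least one row. Since $|S|\le|G|$ at the start and $S$ never grows, the weights used in all eliminations, including the current one, add up to at most $4n\ln|G|/z\le4\ell n/z$. So the condition $w\le\kappa$ of Lemma~\ref{lemma:table}~(ii) is always met. After finitely many eliminations we reach a reduced relation.

\medskip
\emph{Specialization.} Suppose that the current relation is reduced and $\dim X\ge\dim Y-\varepsilon/2$. Choose $w$ with $|T_w|\ge z$, and set $T:=T_w$, $\eta:=z/|T|$. As $w|T|\le n$, we have
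\begin{equation}\label{eq:eta}
\frac{zw}{4n}\le\frac\eta4.
\end{equation}
Fix $g_0\in S$. By Lemma~\ref{lemma:table}~(iii) there are permutations $\pi_g$ of $T$ with $y_\tau(gv)=y_{\pi_g(\tau)}(g_0v)$ for $g\in S$, $\tau\in T$. Given a $z$-element subset $A\subseteq T$, \emph{mark} the positions $(g,\tau)$ with $\pi_g(\tau)\in A$. Each row has $z$ marks; let $m_\tau$ be the number of marks in column $\tau$. Thus $m_\tau=\sum_{\alpha\in A}m_{\tau,\alpha}$, where $m_{\tau,\alpha}:=|\{g\in S:\pi_g(\tau)=\alpha\}|$, and $m_{\tau,\alpha}<\eta|S|/4$ because the relation is reduced. For a uniformly random $A$ the expected value of $m_\tau^2$ is at most
\[\eta\sum_{\alpha\in T} m_{\tau,\alpha}^2+\eta^2|S|^2\le2\eta^2|S|^2.\]
Hence we may fix $A$ so that
\begin{equation}\label{eq:second}
\sum_{\tau\in T}m_\tau^2\le2z^2|S|^2/|T|.
\end{equation}
Let $X'$ be an irreducible component of the subcone of $X$ defined by the equations $y_\alpha(g_0v)=0$, $\alpha\in A$, and apply Lemma~\ref{lemma:table}~(i). Then $\dim X'\ge\dim X-z$, and all marked entries become zero.

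\medskip
Observe that under both moves the sets $S$ and $T_w$ can only shrink.

\begin{lemma}\label{lemma:progress}
In the situation above, let $S'$ be the set of rows and $T'$ the set of non-constant columns of weight $w$ of the first reduced relation reached after the specialization. Then $|S'|\le\frac34|S|$ or $|T'|\le\frac78|T|$.
\end{lemma}

\begin{proof}
Suppose that $|S'|>\frac34|S|$. The rows in $S'$ carry $z|S'|$ marks. By \eqref{eq:eta} each column in $T'$ has fewer than $\eta|S'|/4$ zeros in these rows, so the columns in $T'$ account for at most $z|S'|/4$ of the marks. Hence at least $\frac34z|S'|\ge\frac12z|S|$ marks lie in the columns of $T\setminus T'$. The Cauchy--Schwarz inequality and \eqref{eq:second} give
\[\tfrac14z^2|S|^2\le|T\setminus T'|\cdot2z^2|S|^2/|T|,\]
that is, $|T\setminus T'|\ge|T|/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Since $18\ell h\cdot z\le\varepsilon/2$, we can perform $18\ell h$ specializations, each followed by eliminations leading to a reduced relation. The first alternative of Lemma~\ref{lemma:progress} can occur at most $\log_{4/3}|G|\le3\ell$ times. The second can occur at most $1+\log_{8/7}n\le7h$ times for each weight, so at most $14h^2$ times in all. But $h\le\ell$ by transitivity, so $3\ell+14h^2\le17\ell h$, a contradiction.
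\end{proof}

\section{The non-modular case}\label{sec:nonmod}

In this section $|G|\in\F^\times$. We write $L:=\F[V^{\oplus m}]$, with variables $x_{u,i}$ for $u\in\Omega$ and $1\le i\le m$, and $\hh:=L^G_+L$ for the Hilbert ideal. If $L_D\subseteq\hh^k$, then every invariant of degree greater than $D$ lies in $\hh^kL_+$, and the Reynolds operator shows that
\begin{equation}\label{eq:reynolds}
\beta_k(G,V^{\oplus m})\le D.
\end{equation}

\subsection{Transitive groups}

The following argument is a variant of Benson's form of Fogarty's identity (see \cite{fogarty} and Lemma~3.8.1 in \cite{derksen-kemper}). There each factor takes care of one group element, whereas here it takes care of a whole coset of a point stabilizer.

\begin{proof}[Proof of Theorem~\ref{thm:nonmod} (i)]
Set $D:=\lceil n\ln|G|\rceil$ and take a monomial $\prod_{j=1}^Dx_{u_j,i_j}$. Choose $w_1,\dots,w_D\in\Omega$ independently and uniformly at random. For a fixed $g\in G$ the probability that $gw_j\ne u_j$ for all $j$ is $(1-1/n)^D<1/|G|$. So for a suitable choice of the $w_j$ each term of the sum
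\[\sum_{g\in G}\prod_{j=1}^D(x_{u_j,i_j}-x_{gw_j,i_j})\]
is zero. Expanding the products we see that this sum is congruent to $|G|\prod_jx_{u_j,i_j}$ modulo $\hh$. Hence $L_D\subseteq\hh$, and \eqref{eq:reynolds} applies.
\end{proof}

\subsection{Wreath products}

We say that $G$ has \emph{excess at most} $\epsilon\ge0$ if $L_D\subseteq\hh^k$ holds for all $m,k\ge1$ and all $D>(\epsilon+k-1)n$. This property is inherited by subgroups. The next lemma is the polarized form of a classical fact about symmetric polynomials.

\begin{lemma}\label{lemma:Sn}
If $n!\in\F^\times$, then $S_n$ has excess at most $(n-1)/2$.
\end{lemma}

\begin{proof}
Let $I\subseteq L$ be the ideal generated by the homogeneous invariants of degree $1,\dots,n$. By induction on $k$ it suffices to show that $L_D\subseteq I$ for $D>\binom n2$. Modulo $e_1,\dots,e_n$ we have $\prod_{u\ge j}(1-x_uT)^{-1}\equiv\prod_{u<j}(1-x_uT)$, so the sum of all monomials of degree $j$ in $x_j,\dots,x_n$ lies in the ideal $(e_1,\dots,e_n)$. Substitute $x_u=\sum_ic_ix_{u,i}$ and compare coefficients with respect to the $c_i$. As $j!\in\F^\times$, each monomial of degree $j$ in $x_{j,1},\dots,x_{j,m}$ is congruent modulo $I$ to a polynomial in the $x_{u,i}$ with $u\ge j$ that has smaller degree in $x_{j,1},\dots,x_{j,m}$. Thus $L/I$ is spanned by monomials whose degree in the $j$th group of variables is less than $j$, for every $j$.
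\end{proof}

As in the reduction lemmata of \cite{CzD}, keeping track of all $k$ at the same time is what makes induction on the structure of the group efficient:

\begin{lemma}\label{lemma:additive}
If $H\le S_a$ and $K\le S_b$ have excess at most $\epsilon$ and $\epsilon'$, respectively, then $H\wr K\le S_{ab}$ has excess at most $\epsilon+\epsilon'$.
\end{lemma}

\begin{proof}
Take a monomial of degree $D>(\epsilon+\epsilon'+k-1)ab$, having degree $D_j$ in the variables of the $j$th block. Its $j$th factor lies in the $k_j$th power of the Hilbert ideal of the $j$th copy of $H$, where $k_j:=\max\{0,\lceil D_j/a-\epsilon\rceil\}$. Moreover,
\[J:=\sum_jk_j\ge D/a-\epsilon b>(\epsilon'+k-1)b.\]
Choose homogeneous generators $f_1,\dots,f_{m'}$ of positive degree for the invariants of $H$, and let $f_{j,i}$ be the copy of $f_i$ on the $j$th block. Our monomial lies in the ideal generated by the products of $J$ of the $f_{j,i}$. The substitution $x_{j,i}\mapsto f_{j,i}$ maps the $K$-invariants on $(\F^b)^{\oplus m'}$ without constant term to such invariants of $H\wr K$. By the assumption on $K$, these products therefore lie in $\hh^k$.
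\end{proof}

\begin{proposition}\label{prop:lower}
With the notation and assumptions of Theorem~\ref{thm:nonmod} (ii), the group $W$ has a subgroup $G$ of index two with $\beta(G,V)\ge B$.
\end{proposition}

\begin{proof}
We regard $W$ as the group of all permutations preserving a chain of partitions $\PP_0,\dots,\PP_t$. For a block $\Delta$ set $N_\Delta:=\prod_{u\in\Delta}x_u$. Let $I\subseteq\F[V]$ be the $W$-stable ideal generated by the $n-1$ polynomials
\[e_j(N_\Gamma:\Gamma\text{ a child of }\Delta),\qquad\Delta\in\PP_i,\quad1\le i\le t,\quad1\le j<n_i.\]
On the zero locus of $I$ the values $N_\Gamma$ of the children of $\Delta\in\PP_i$ are the roots of $T^{n_i}+(-1)^{n_i}N_\Delta$. Descending along the chain, we see that the only point of this locus with $N_\Omega=0$ is the origin, and that the points with $N_\Omega=1$ form a single $W$-orbit of size $\prod_\Delta n_i!=|W|$. Here and below $\Delta$ runs over the blocks of $\PP_1,\dots,\PP_t$, and $i$ is the index with $\Delta\in\PP_i$.

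Consequently $Q:=\F[V]/(I,N_\Omega)$ is a complete intersection, of dimension
\[n\prod_\Delta(n_i-1)!\,a_{i-1}^{n_i-1}=|W|\]
over $\F$, and $\F[V]/I$ is free over $\F[N_\Omega]$. By complete reducibility, $Q$ is isomorphic as a $W$-module to $\F[V]/(I,N_\Omega-1)$, which is the regular representation. So $Q$ has no invariants of positive degree, that is, $(I,N_\Omega)$ contains the Hilbert ideal of $W$. The socle of $Q$ is one-dimensional, of degree
\[(n-1)+\sum_\Delta\Bigl(a_{i-1}\binom{n_i}2-(n_i-1)\Bigr)=B.\]
It affords a non-trivial character $\chi$, which has order two since $W$ is generated by involutions. Let $f\in\F[V]_B$ be a semi-invariant of weight $\chi$ with non-zero image in $Q$, and set $G:=\ker\chi$. The algebra $\F[V]^G$ is the direct sum of $\F[V]^W$ and the space of semi-invariants of weight $\chi$. If $f$ belonged to $(\F[V]^G_+)^2$, then taking components of weight $\chi$ would place it in the Hilbert ideal of $W$, a contradiction.
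\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonmod} (ii)]
By Lemmas~\ref{lemma:Sn} and~\ref{lemma:additive} the group $W$, and hence $G$, has excess at most $B/n$. The upper bound follows from \eqref{eq:reynolds}, and the lower bound is Proposition~\ref{prop:lower}.
\end{proof}

\section{The bound for arbitrary permutation groups}\label{sec:proof}

\subsection{Primitive groups}

We need the following sharpening of a theorem of Cameron \cite{cameron}.

\begin{theorem}[Mar\'oti, Theorem 1.1 in \cite{maroti}]\label{thm:maroti}
For a primitive permutation group $K$ of degree $b$ one of the following holds:
\begin{itemize}
\item[(a)] $(A_m)^t\le K\le S_m\wr S_t$, where $S_m$ acts on the $s$-element subsets of $\{1,\dots,m\}$ and the wreath product has the product action of degree $b=\binom ms^t$;
\item[(b)] $K$ is one of the Mathieu groups $M_{11},M_{12},M_{23},M_{24}$;
\item[(c)] $|K|\le b^{1+\log_2b}$.
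\end{itemize}
\end{theorem}

In case (a) we may assume $1\le s\le m/2$. Then $b\ge(m/s)^{st}\ge2^{st}$ and $b\ge m^t$, so
\begin{equation}\label{eq:cameron}
st\le\log_2b,\qquad\log_2|K|\le m\log_2b+(\log_2b)^2.
\end{equation}

\begin{proposition}\label{prop:primitive}
Let $n\ge3$, $d\ge4$, and let $K$ be a primitive group of degree $2\le b\le n$ with no subquotient isomorphic to $A_{d+1}$. Set $h:=\lceil\log_2n\rceil$ and $\mu:=\exp\sqrt{\ln n\,\ln\ln n}$. Then, with absolute implied constants,
\[\lambda(K)=O(d^3h^7)\qquad\text{and}\qquad\lambda(K)=O(d\mu^3h^7).\]
\end{proposition}

\begin{proof}
As $\lambda(K)\le n$, we may assume that $n$ is large. In cases (b) and (c) we have $\log_2|K|=O(h^2)$, so $\lambda(K)=O(h^7)$ by Theorem~\ref{thm:small}. In case (a) we have $m\le d$, and Theorem~\ref{thm:small} together with \eqref{eq:cameron} gives $\lambda(K)=O(m^3h^7)$. This proves the first estimate, and also the second unless $m>\mu$.

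So suppose that $m>\mu$ in case (a). Then $m/s\ge\mu/h\ge\sqrt\mu$, whence $st\le2\ln n/\ln\mu$ and
\[t!\,(s!)^t\le(st)!\le h^{st}\le\mu^3.\]
Let $W:=S_m\wr S_t$ act on the disjoint union of $t$ copies of $\{1,\dots,m\}$. Let $\Omega'$ be the set of those sequences of $st$ distinct points in which the first $s$ points lie in one copy, the next $s$ in another copy, and so on, each copy being used once. Then $W$ is transitive on $\Omega'$, and $|\Omega'|=t!\,(s!)^tb\le\mu^3b\le n^2$. Grouping the sequences according to their initial segments yields a chain whose components have degree at most $mt\le mh$. By Theorem~\ref{thm:reduction} the action of $W$ on $\Omega'$ satisfies $\lambda(W)=O(mh^5)$. Forgetting the order of the points is an equivariant surjection from $\Omega'$ onto the set on which $K$ acts, so the permutation module of $K$ embeds in $\F^{\Omega'}$. Now \eqref{eq:mono} gives $\lambda(K)\le\lambda(W)|\Omega'|/b=O(d\mu^3h^5)$.
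\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As explained in Section~\ref{sec:prel}, we may work over an algebraically closed field. For each non-trivial orbit of $G$ choose a maximal chain. Its components are primitive subquotients of $G$ of degree at most $n$, so Proposition~\ref{prop:primitive} applies to them. By Theorem~\ref{thm:reduction} and \eqref{eq:orbits} we obtain
\[\lambda(G)=O\bigl(h^{11}\min\{d^3,\,d\mu^3\}\bigr).\]
Proposition~\ref{prop:koszul} now yields $\beta(G,V)=O(nh^{12}\min\{d^3,d\mu^3\})$. This is (ii), and it implies (i) because $h^{12}=O(\mu)$.

For the last statement apply Proposition~\ref{prop:lower} in characteristic $0$ with $n_1=\dots=n_t=d$. Every simple subquotient of $W$ is a subquotient of $S_d$, so $A_{d+1}$ is not among them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) is Theorem~\ref{thm:main}~(ii) with $d=4$. For part (ii) note that in case (a) of Theorem~\ref{thm:maroti} we must have $st\ge2$, hence $n\ge m^2/4$. Thus $\log_2|G|=O(\sqrt n\ln n)$ in all three cases. Comparing orders, we see that Theorem~\ref{thm:main}~(i) applies with some $d=O(\sqrt n\ln n)$.
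\end{proof}

\begin{remark}\label{rem:ext}
Since Proposition~\ref{prop:koszul} holds for arbitrary modules, over a field the upper bounds of Theorem~\ref{thm:main} extend in two directions.

(i) If $U$ is any submodule of $V^{\oplus m}$, then $\N_k(G,U)\subseteq\N_k(G)^m$, so $\beta(G,U)$ is at most $m$ times the stated bounds. In the modular case a dependence on $m$ cannot be avoided, by Richman's theorem \cite{richman}.

(ii) Let $\tilde G\le Z_e\wr G$ be a group of monomial matrices whose non-zero entries are $e$th roots of unity. Raising the coordinates to the $e$th power is a finite map sending $\N_k(\tilde G,\F^n)$ into $\N_{\lfloor k/e\rfloor}(G)$. Hence $\beta(\tilde G,\F^n)$ is at most $e$ times the stated bounds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{cameron} P. J. Cameron, Finite permutation groups and finite simple groups, \emph{Bull. London Math. Soc.} 13 (1981), 1--22.

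\bibitem{chardin-symonds} M. Chardin and P. Symonds, Degree bounds on homology and a conjecture of Derksen, \emph{Compos. Math.} 152 (2016), 2041--2049.

\bibitem{CzD} K. Cziszter and M. Domokos, Groups with large Noether bound, \emph{Ann. Inst. Fourier} 64 (2014), 909--944.

\bibitem{derksen} H. Derksen, Polynomial bounds for rings of invariants, \emph{Proc. Amer. Math. Soc.} 129 (2001), 955--963.

\bibitem{derksen-kemper} H. Derksen and G. Kemper, \emph{Computational Invariant Theory}, Encyclopaedia of Mathematical Sciences 130, Springer, 2002.

\bibitem{fleischmann} P. Fleischmann, The Noether bound in invariant theory of finite groups, \emph{Adv. Math.} 156 (2000), 23--32.

\bibitem{fogarty} J. Fogarty, On Noether's bound for polynomial invariants of a finite group, \emph{Electron. Res. Announc. Amer. Math. Soc.} 7 (2001), 5--7.

\bibitem{garsia-stanton} A. M. Garsia and D. Stanton, Group actions on Stanley--Reisner rings and invariants of permutation groups, \emph{Adv. Math.} 51 (1984), 107--201.

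\bibitem{goebel} M. G\"obel, Computing bases for rings of permutation-invariant polynomials, \emph{J. Symbolic Comput.} 19 (1995), 285--291.

\bibitem{HMP} P. Heged\H us, A. Mar\'oti and L. Pyber, Finite groups with large Noether number are almost cyclic, \emph{Ann. Inst. Fourier} 69 (2019), 1739--1756.

\bibitem{horn} A. Horn, A characterization of unions of linearly independent sets, \emph{J. London Math. Soc.} 30 (1955), 494--496.

\bibitem{maroti} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002), 631--640.

\bibitem{noether} E. Noether, Der Endlichkeitssatz der Invarianten endlicher Gruppen, \emph{Math. Ann.} 77 (1915), 89--92.

\bibitem{richman} D. R. Richman, Invariants of finite groups over fields of characteristic $p$, \emph{Adv. Math.} 124 (1996), 25--48.

\bibitem{symonds} P. Symonds, On the Castelnuovo--Mumford regularity of rings of polynomial invariants, \emph{Ann. of Math. (2)} 174 (2011), 499--517.

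\bibitem{thiery} N. M. Thi\'ery, Algebraic invariants of graphs; a study based on computer exploration, \emph{SIGSAM Bull.} 34 (2000), no.~3, 9--20.

\end{thebibliography}

\end{document}
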